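# Bézout's axioms over local rings: the fppf and syntomic toposes have no bounded axiomatization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field, elimination reduces a system of polynomial equations to equations in one unknown. We show that over local rings there is no such reduction to any fixed number of unknowns.

For every $n$, and in every characteristic, we construct a reduced local ring with two properties. It satisfies every geometric sequent that holds in the fppf topos and has at most $n$ unknowns or at most $n$ parameters. Yet some system of $n+1$ quadrics $y_i^2=\sum_j a_{ij}y_j+b_i$ in $n+1$ unknowns has no solution in it. A second construction shows that unboundedly many unknowns are still needed after all the axioms of the syntomic topos have been granted.

Consequently neither the fppf topos nor the syntomic topos can be axiomatized with boundedly many unknowns. Wraith conjectured that one unknown suffices for the fppf topos. We find an infinite strictly decreasing chain of classifying toposes between his topos and the fppf topos.

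## 1. Introduction

Assertions that figures meet are among the oldest axioms of geometry, and coordinates turn them into assertions that equations have solutions. Over a field few such assertions are needed. Linear equations give the intersection of two lines, and roots of polynomials in one variable give everything else, because variables can be eliminated one at a time.

In constructive geometry fields give way to local rings, as in [Koc77]. Kryftis [Kry15] axiomatized the projective planes over local rings. He identified their classifying topos with $\mathcal Z[H]$, where $\mathcal Z$ is the Zariski topos and $H$ is $\mathrm{PGL}_3$ of the generic local ring. His axioms concern lines. To intersect curves and hypersurfaces one has to pass to a subtopos of $\mathcal Z$, and algebraic geometry supplies two: the syntomic topos $\mathbf{Syn}$ and the smaller fppf topos $\mathbf{Fppf}$. We ask how complicated their axioms have to be.

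The Zariski and étale toposes classify local rings and strictly henselian local rings [Hak72], [Wra79]. Wraith conjectured in [Wra79] that $\mathbf{Fppf}$ classifies the *algebraically closed* local rings, in which every non-constant monic polynomial has a root. Blechschmidt [Ble17, §21] showed that it classifies the theory of *fppf-local* rings, whose axioms involve arbitrarily many unknowns, and asked whether Wraith's axioms imply these. The conjecture is recalled in [CLN23]. The points of $\mathbf{Fppf}$ are also studied in [dJ11], [GK15] and [Sch17]. Gabber and Kelly describe the points for twelve topologies, and note that the fppf topology is missing from their list.

We prove that there is no axiomatization of bounded complexity, whatever axioms are chosen. The *width* of an axiom is the smaller of its number of parameters and its number of unknowns. Our main result, Theorem 6.1, says that the existence of a common zero of $n+1$ monic quadrics does not follow from all the true axioms of width at most $n$. The case $n=1$ refutes Wraith's conjecture, as well as its analogue for $\mathbf{Syn}$. The general case excludes every repair of bounded width. The same theorem shows that $\mathbf{Fppf}$ is not obtained from $\mathbf{Syn}$ by axioms of bounded width.

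Lower bounds on the number of *parameters* have a long history in connection with Hilbert's thirteenth problem. In particular, Arnold [Arn70] and Abhyankar [Abh97] obtained impossibility results for superpositions of integral algebraic functions. Our setting is related to theirs. The differences are that an axiom with few unknowns may have any number of parameters, and that a derivation may introduce any auxiliary roots but must succeed for every choice of them.

The paper has two parts. The first is commutative algebra. In Section 2 we define width and introduce two families of axioms. In Section 3 we study towers of finite extensions. The key step, Proposition 3.6, finds a single level of a tower at which two solutions of the given system are told apart. This gives an obstruction that does not weaken as the tower grows. In Section 4 we apply it to Bézout's axiom. In Section 5 we allow arbitrary complete intersections in the tower, using a relative form of Grothendieck's local Lefschetz theorem [SGA2].

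In the second part we turn to classifying toposes. Section 6 constructs the local rings. Section 7 draws the consequences for subtoposes of $\mathcal Z$, for projective planes and for flat cohomology.

All rings are commutative and unital. We reason classically. Underivability is proved by exhibiting models in sets, so it holds for constructive derivations too.

# Part I. Equations over local rings

## 2. Axioms for solving equations

In this section we fix a normal form for axioms, recall when an axiom holds in $\mathbf{Fppf}$ or $\mathbf{Syn}$, and give the two examples used later.

### 2.1. The width of a sequent

The toposes $\mathcal Z\supseteq\mathbf{Syn}\supseteq\mathbf{Fppf}$ consist of the sheaves on the opposite of the category of finitely presented rings, for the Zariski, syntomic and fppf topologies. We say that a sequent holds in one of them when it holds for the structure sheaf.

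Every geometric theory of rings can be presented by sequents
$$\varphi(\mathbf x)\ \vdash_{\mathbf x}\ \bigvee_\alpha\ \exists\mathbf y_\alpha.\ \psi_\alpha(\mathbf x,\mathbf y_\alpha),$$
where $\varphi$ and the $\psi_\alpha$ are finite conjunctions of polynomial equations over $\mathbb Z$ [Joh02, D1.3]. From now on, sequents about rings have this form. We call the variables $\mathbf x$ *parameters* and the variables $\mathbf y_\alpha$ *unknowns*.

Such a sequent holds in $\mathbf{Fppf}$ iff $\mathbb Z[\mathbf x]/(\varphi)$ has a finite fppf covering family such that, in each member, some $\psi_\alpha$ has a solution. The same is true for $\mathbf{Syn}$ with syntomic families. In both cases the sequent therefore still holds after the disjunction is cut down to a suitable finite one.

**Definition 2.1.** A sequent has *width at most $n$* when $\mathbf x$ consists of at most $n$ variables, or every $\mathbf y_\alpha$ consists of at most $n$ variables. For $n\ge1$, the theory $\mathbb T_n$ is the theory of rings together with all sequents of width at most $n$ that hold in $\mathbf{Fppf}$.

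The theory $\mathbb T_1$ contains the axioms of local rings and Wraith's axioms. The equations $\psi_\alpha$ are not required to define flat algebras, and neither their number nor their degrees are bounded.

The next lemma is standard; compare [EGA IV, 17.16.2 and 18.5.11].

**Lemma 2.2.** *Suppose that a sequent holds in $\mathbf{Fppf}$. Let $C$ be a noetherian henselian local ring, and let $\mathbf c$ be a tuple in $C$ satisfying the premise. Then the conclusion holds for $\mathbf c$ in some finite free local $C$-algebra $D$. If the sequent holds in $\mathbf{Syn}$, the closed fibre of $D$ can be taken to be a complete intersection.*

*Proof.* Pull the covering family back to $C$. Choose a member with non-empty closed fibre, and a closed point at which this fibre is Cohen–Macaulay. Localize at that point and divide by lifts of a system of parameters of the fibre. The resulting local ring $D$ is flat over $C$, because we have cut the fibre by a regular sequence. It is a local ring of a quasi-finite algebra, so it is finite over the henselian ring $C$. If the original fibre is a local complete intersection, so is the fibre of $D$. ∎

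### 2.2. Bézout's axiom

For $n\ge1$ and $e\ge2$, *Bézout's axiom* $\mathrm B(n,e)$ is
$$\top\ \vdash_{\mathbf a,\mathbf b}\ \exists y_1,\dots,y_n.\ \bigwedge_{i=1}^n\Big(y_i^e=\sum_{j=1}^n a_{ij}y_j+b_i\Big).$$
These equations define a complete intersection over $\mathbb Z[\mathbf a,\mathbf b]$. It is free of rank $e^n$, on the monomials whose exponents are all less than $e$. Hence $\mathrm B(n,e)$ holds in $\mathbf{Syn}$ and belongs to $\mathbb T_n$.

### 2.3. The factor axiom

For $d\ge3$, the *factor axiom* $\mathrm F(d)$ says that for all $a_0,\dots,a_d$ there exist $y_1,\dots,y_{d-1}$ such that the $2\times2$ minors of
$$\begin{pmatrix}a_0&y_1&\cdots&y_{d-2}&y_{d-1}\\ a_1-y_1&a_2-y_2&\cdots&a_{d-1}-y_{d-1}&a_d\end{pmatrix}$$
vanish. Over a field, such a matrix is a tensor $l\otimes g$, where $l$ is a linear form in $X,Y$ and $lg=\sum a_iX^{d-i}Y^i$. The corresponding algebra is the classical ring attached to a binary form [BM72].

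Over $\mathbb Z[\mathbf a]$ this algebra is the generic determinantal ring of $2\times d$ matrices of rank at most one. It is a Cohen–Macaulay domain of the same dimension as $\mathbb Z[\mathbf a]$ [BV88]. It is finite over $\mathbb Z[\mathbf a]$, because it is graded and $lg=0$ forces $l\otimes g=0$ over any field. So it is faithfully flat, and $\mathrm F(d)$ belongs to $\mathbb T_{d-1}$.

## 3. Towers of finite extensions

In this section we show that applying an axiom of $\mathbb T_n$ produces a finite extension of a restricted kind. We then show how a solution found at the top of a tower of extensions constrains one of its levels.

### 3.1. Branches

Fix a countable algebraically closed field $k$ and a polynomial ring $P_0$ over $k$ in finitely many variables of positive degrees. Let $P$ be the henselization of $P_0$ at the origin. Let $\Omega$ be the integral closure of $P$ in an algebraic closure of its fraction field. Since $P$ is henselian, $\Omega$ is local with residue field $k$. We write $\mathfrak M$ for its maximal ideal.

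For each prime $\mathfrak p$ of $\Omega$, monic polynomials split over $\Omega/\mathfrak p$. Hence $\Omega/\mathfrak p$ is integrally closed and has an algebraically closed fraction field.

All homomorphisms between $P$-algebras are $P$-linear. A finite local $P$-algebra is henselian with residue field $k$, and its homomorphisms to $\Omega$ are local.

**Definition 3.1.** A *branch* of a finite local $P$-algebra $C$ is a homomorphism $C\to\Omega$. For branches $p,q$ we put
$$E(p,q)=\{\mathfrak p\in\operatorname{Spec}\Omega\mid p\equiv q \pmod{\mathfrak p}\}.$$
We call $p$ and $q$ *$n$-close* when $V(g_1,\dots,g_n)\subseteq E(p,q)$ for some $g_1,\dots,g_n\in\mathfrak M$.

A homomorphism $C\to C'$ of finite local $P$-algebras is *full* when it has the following lifting property. For every branch $p$ of $C$ and every prime $\mathfrak p$ of $\Omega$, each homomorphism $C'\to\Omega/\mathfrak p$ extending $p \bmod\mathfrak p$ is the reduction of a branch of $C'$ extending $p$.

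Composites of full homomorphisms are full. Taking $\mathfrak p=\mathfrak M$, we see that every branch extends along a full homomorphism.

**Lemma 3.2.** *Let $D$ be a finite free local $C$-algebra and let $C'\subseteq D$ be a subalgebra. Then $C'$ is local and $C\to C'$ is full.*

*Proof.* The ring $C'$ is local because $D$ is local and integral over it. Let $p$, $\mathfrak p$ and $C'\to\Omega/\mathfrak p$ be given. By lying over and the properties of $\Omega/\mathfrak p$ noted above, this homomorphism extends to $D$. We obtain a homomorphism of $\Omega$-algebras
$$D\otimes_{C,p}\Omega\to\Omega/\mathfrak p.$$
Choose a minimal prime $\mathfrak q$ inside its kernel. By flatness $\mathfrak q\cap\Omega=0$. The quotient by $\mathfrak q$ is then a domain containing $\Omega$ and integral over it, so it equals $\Omega$. This gives a branch of $D$, whose restriction to $C'$ is the required lift. ∎

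### 3.2. Steps

**Definition 3.3.** An *$n$-step* is a full homomorphism $C\to C'$ such that any two branches of $C'$ with the same restriction to $C$ are $n$-close. A *syntomic step* is a finite free homomorphism $C\to C'$ of finite local $P$-algebras whose closed fibre is a complete intersection.

Syntomic steps are full by Lemma 3.2. The quotient map $C\to C_{\mathrm{red}}$ is an $n$-step for every $n$, since the two rings have the same homomorphisms to any domain.

**Lemma 3.4.** *Let $C$ be a finite local $P$-algebra, and let $\mathbf c$ be a tuple in $C$ satisfying the premise of one of the sequents defining $\mathbb T_n$. Then there is an $n$-step $C\to C'$ such that the conclusion holds for $\mathbf c$ in $C'$.*

*Proof.* Suppose first that each disjunct has at most $n$ unknowns. By Lemma 2.2, one disjunct has a solution $\mathbf y$ in a finite free local $C$-algebra $D$. Put $C'=C[\mathbf y]\subseteq D$. Then $C\to C'$ is full by Lemma 3.2. Let $p,q$ be branches of $C'$ that agree on $C$. The elements $p(y_j)-q(y_j)$ lie in $\mathfrak M$, because $p$ and $q$ induce the same map to $k$. Their zero set is $E(p,q)$, so $p$ and $q$ are $n$-close.

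Suppose now that there are at most $n$ parameters. Let $\lambda_j\in k$ be the residue of $c_j$. The assignment $X_j\mapsto c_j-\lambda_j$ defines a homomorphism to $C$ from the henselization of $k[\mathbf X]$ at the origin. Let $W$ be its image. It is a noetherian henselian local ring with residue field $k$, and its maximal ideal $\mathfrak m_W$ is generated by the $c_j-\lambda_j$.

The premise holds for $\mathbf c$ in $W$. So the conclusion holds in a finite free local $W$-algebra $D$, and hence in $C'=C\otimes_WD$. The algebra $C'$ is finite free over $C$. It is local because its closed fibre is $D/\mathfrak m_WD$. Thus $C\to C'$ is full.

Let $p,q$ be branches of $C'$ that agree on $C$, and put $g_j=p(c_j-\lambda_j)\in\mathfrak M$. Modulo a prime containing the $g_j$, the restrictions of $p$ and $q$ to $D$ factor through the artinian local ring $D/\mathfrak m_WD$, and therefore through $k$. So they agree, and $V(\mathbf g)\subseteq E(p,q)$. ∎

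### 3.3. Cones

By a *cone* we mean a non-negatively graded domain $D$ with $D_0=k$ which contains $P_0$ as a graded subring and is finite over it. The ring $D^h=D\otimes_{P_0}P$ is the henselization of $D$ at the vertex. It is a domain, because it embeds in its completion $\prod_iD_i$.

A *branch of $D$* is a branch of $D^h$, or equivalently a $P_0$-algebra homomorphism $D\to\Omega$. Every branch is injective on $D^h$, since its kernel lies over the zero ideal of $P$.

**Lemma 3.5.** *Let $\sigma,\sigma':B\to D$ be $P_0$-algebra homomorphisms between cones, and let $\iota$ be a branch of $D$. Suppose that $\mathfrak q$ is a homogeneous prime of $D$ with $\dim D/\mathfrak q>n$, and that $\sigma$ and $\sigma'$ agree at no point of $V(\mathfrak q)$ other than the vertex. Then $\iota\sigma$ and $\iota\sigma'$ are not $n$-close.*

*Proof.* Regard $D^h$ as a subring of $\Omega$. Suppose that $V(g_1,\dots,g_n)\subseteq E(\iota\sigma,\iota\sigma')$ with $g_j\in\mathfrak M$. The ring $S=D^h[g_1,\dots,g_n]$ is noetherian, local and finite over $D^h$. Hence $\dim S/\mathfrak qS=\dim D/\mathfrak q>n$.

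Consider a prime of $S$ containing $\mathfrak q$ and all the $g_j$. It lies under a prime of $\Omega$, which belongs to $E(\iota\sigma,\iota\sigma')$. Its image in $\operatorname{Spec}D$ is therefore the vertex, so it is the maximal ideal of $S$. Thus $n$ elements generate an ideal primary to the maximal ideal of $S/\mathfrak qS$. This contradicts Krull's height theorem. ∎

### 3.4. The level at which solutions separate

**Proposition 3.6.** *Let $P=C_0\to C_1\to\dots\to C_m$ be full homomorphisms. Let $B$ be a cone whose fraction field is separable of degree greater than one over that of $P_0$. Suppose that there is a $P_0$-algebra homomorphism $B\to C_m$.*

*Then there exist an index $i<m$, a branch $r$ of $C_i$, and a non-constant function $t\mapsto\sigma_t$ from the branches of $C_{i+1}$ extending $r$ to the branches of $B$, such that*
$$E(t,t')\subseteq E(\sigma_t,\sigma_{t'})\qquad\text{for all } t,t'.$$

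*Proof.* For a branch $p$ of $C_m$, write $\sigma(p)$ for its restriction to $B$. The set of branches of $C_m$ is non-empty and stable under $\operatorname{Aut}(\Omega/P)$. This group acts transitively on the branches of the domain $B^h$, and there are at least two of these. Hence $\sigma$ is not constant.

Let $i$ be the largest index such that $\sigma(p)$ is not determined by the restriction of $p$ to $C_i$. The index $0$ has this property and $m$ does not. Every branch $t$ of $C_{i+1}$ extends to a branch $p$ of $C_m$, and $\sigma_t=\sigma(p)$ is independent of the extension. By the choice of $i$, the function $t\mapsto\sigma_t$ is non-constant on the extensions of some branch $r$ of $C_i$.

Now let $\mathfrak p\in E(t,t')$, and extend $t$ to a branch $p$ of $C_m$. Then $p\bmod\mathfrak p$ also extends $t'\bmod\mathfrak p$. Since $C_{i+1}\to C_m$ is full, there is a branch $p'$ extending $t'$ with $p'\equiv p\pmod{\mathfrak p}$. Restricting to $B$ gives $\sigma_{t'}\equiv\sigma_t\pmod{\mathfrak p}$. ∎

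In particular, if $C_i\to C_{i+1}$ is an $n$-step, then $B$ has two distinct branches that are $n$-close.

## 4. Bézout's axiom

In this section we show that the generic Bézout system in $n+1$ unknowns cannot be solved by $n$-steps.

Put $s=n+1$ and $P_0=k[\mathbf a,\mathbf b]$, where $A=(a_{ij})$ is an $s\times s$ matrix and $\mathbf b$ is a vector of length $s$. Write $\mathbf y^{(e)}$ for $(y_1^e,\dots,y_s^e)$, and let
$$B=P_0[\mathbf y]/(\mathbf y^{(e)}-A\mathbf y-\mathbf b)\cong k[\mathbf a,\mathbf y].$$
We give $y_i$, $a_{ij}$ and $b_i$ the degrees $1$, $e-1$ and $e$. Then $B$ is a cone of rank $e^s$. The Jacobian determinant $\det(e\operatorname{diag}(y_i^{e-1})-A)$ is non-zero in every characteristic, so the extension of fraction fields is separable.

**Lemma 4.1.** *No two distinct branches of $B$ are $n$-close.*

*Proof.* The scheme $\operatorname{Spec}(B\otimes_{P_0}B)$ parametrizes a system together with two solutions $\mathbf y,\mathbf z$. Let $U$ be the open subscheme where $\mathbf y\ne\mathbf z$. After eliminating $\mathbf b$, the remaining equations are
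$$A(\mathbf y-\mathbf z)=\mathbf y^{(e)}-\mathbf z^{(e)}.$$
Where $y_j-z_j$ is invertible, they determine the $j$-th column of $A$ and leave the other columns free. So $U$ is a bundle of affine spaces over $\{\mathbf y\ne\mathbf z\}\subseteq\mathbb A^{2s}$, and it is integral of dimension $s^2+s=\dim P_0$. Its closure is therefore the spectrum of a cone $D$. Let $\sigma,\sigma':B\to D$ be given by $\mathbf y$ and $\mathbf z$.

Two distinct branches of $B$ define a homomorphism $B\otimes_{P_0}B\to\Omega$ whose kernel is a point of $U$. Hence they are $\iota\sigma$ and $\iota\sigma'$ for some branch $\iota$ of $D$.

Consider the closed subvariety, isomorphic to $\mathbb A^s$, given by
$$\mathbf y=\mathbf v,\qquad\mathbf z=0,\qquad A=\operatorname{diag}(v_1^{e-1},\dots,v_s^{e-1}),\qquad\mathbf b=0.$$
All its points except the vertex lie in $U$. It is thus defined by a homogeneous prime of $D$, and $\sigma,\sigma'$ agree on it only at the vertex. Since $s>n$, Lemma 3.5 applies. ∎

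**Theorem 4.2.** *If $P=C_0\to\dots\to C_m$ are $n$-steps, then the system $\mathbf y^{(e)}=A\mathbf y+\mathbf b$ in $n+1$ unknowns has no solution in $C_m$.*

*Proof.* A solution is a homomorphism $B\to C_m$. By Proposition 3.6 it would give two distinct $n$-close branches of $B$, contrary to Lemma 4.1. ∎

## 5. The factor axiom

In this section we allow syntomic steps of any size, and show that the equations of $\mathrm F(n+2)$ still cannot be solved. The $n$-steps are excluded as before, and the syntomic steps by a cohomological argument.

### 5.1. The branches

Put $d=n+2\ge3$ and $P_0=k[a_0,\dots,a_d]$, with the standard grading. Let $B$ be the $P_0$-algebra defined by the equations of $\mathrm F(d)$. Its spectrum is the affine cone over the Segre variety $\mathbb P^1\times\mathbb P^{d-1}$. Its fraction field is obtained by adjoining one root of the generic binary form, so it is separable of degree $d$.

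Let $\operatorname{Spec}D$ be the variety of tensors $l_1\otimes\dots\otimes l_d$ of linear forms, which is the affine cone over $(\mathbb P^1)^d$. Multiplication of forms makes $D$ a cone in the sense of Section 3.3. The maps
$$l_1\otimes\dots\otimes l_d\ \mapsto\ l_j\otimes\prod_{h\ne j}l_h$$
define distinct homomorphisms $\rho_1,\dots,\rho_d:B\to D$. We fix an embedding $D^h\subseteq\Omega$. Then the $\rho_j$ are exactly the branches of $B$.

**Lemma 5.1.** *No two distinct branches of $B$ are $n$-close.*

*Proof.* By symmetry it suffices to consider $\rho_1$ and $\rho_2$. The tensors $X\otimes Y\otimes l_3\otimes\dots\otimes l_d$ form an irreducible homogeneous subvariety of dimension $d-1>n$. At each of its non-zero points, $\rho_1$ and $\rho_2$ give non-zero tensors with first factors $X$ and $Y$, so they differ. Now apply Lemma 3.5. ∎

### 5.2. Sections of a complete intersection

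We use étale cohomology with coefficients in $\Lambda=\mathbb Z/\ell$, for a prime $\ell$ invertible in $k$, and we omit Tate twists. The punctured spectrum of a local scheme $X$ is written $X^\circ$.

We need the following properties of the middle perverse t-structure on schemes of finite type over $k$ [BBD82, §§2.2, 4.1 and 4.2]. The first two concern the constant sheaf and open immersions, and in the last three $K$ lies in ${}^pD^{\ge a}$.

1. On a smooth scheme of pure dimension $N$, the sheaf $\Lambda$ lies in ${}^pD^{\ge N}$.
2. For an open immersion $j$, the functor $Rj_*$ preserves ${}^pD^{\ge a}$.
3. The pullback of $K$ along a smooth morphism of relative dimension $c$ lies in ${}^pD^{\ge a+c}$.
4. The restriction of $K$ to the zero scheme of one function lies in ${}^pD^{\ge a-1}$. This is because $j_!$ is t-exact for an affine open immersion $j$.
5. The cohomology of $K$ with support in a closed point vanishes in degrees less than $a$.

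The following lemma adapts the usual proof of the local Lefschetz theorem by perverse sheaves.

**Lemma 5.2.** *Let $S\subseteq\Omega$ be finite over $P$, and suppose that $N=\dim S\ge4$. Put $X=\operatorname{Spec}S$, and let $V$ be the regular locus of $X^\circ$. Let $\pi:Y\to X$ be finite and flat, with $Y$ local and with closed fibre a complete intersection. Then for $\gamma\in H^2(Y^\circ,\Lambda)$, the class $(t^*\gamma)|_V$ is the same for all sections $t$ of $\pi$.*

*Proof.* The schemes $X$ and $Y$ are henselizations at closed points of schemes of finite type over $k$, and $\pi$ descends to such models. We apply the five properties to the models. Passing to henselizations does not change cohomology supported at the closed points.

Let $j:V\to X$ be the inclusion and put $K=Rj_*\Lambda$. By (1) and (2), $K\in{}^pD^{\ge N}$. By flatness and Nakayama's lemma, near its closed point $y$ the scheme $Y$ is cut out of some $\mathbb A^c_X$ by $c$ equations. So $\pi^*K\in{}^pD^{\ge N}$ by (3) and (4). Since $N\ge4$, (5) gives $H^3_y(Y,\pi^*K)=0$. Hence the second map in
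$$H^2(X,K)\to H^2(Y,\pi^*K)\to H^2(Y^\circ,\pi^*K)$$
is surjective. The first is bijective, because both groups are computed by the stalk of $K$ at the closed point.

The image of $\gamma$ under $\Lambda\to\pi^*K$ therefore comes from some $\beta\in H^2(X,K)$. Pull back along a section $t$. We find that the image of $t^*\gamma$ in $H^2(X^\circ,K)=H^2(V,\Lambda)$ is the restriction of $\beta$, which does not depend on $t$. ∎

### 5.3. Towers with both kinds of step

**Theorem 5.3.** *Suppose that each homomorphism in $P=C_0\to\dots\to C_m$ is an $n$-step or a syntomic step. Then the equations of $\mathrm F(n+2)$ have no solution in $C_m$.*

*Proof.* Suppose that they have one, and take $i$, $r$ and $t\mapsto\sigma_t$ from Proposition 3.6. By Lemma 5.1, $C_i\to C_{i+1}$ is not an $n$-step, so it is a syntomic step. After renumbering, both $\rho_1$ and $\rho_2$ occur among the $\sigma_t$.

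Only finitely many branches $t$ extend $r$. Since $P$ is excellent, there is a normal ring $S\subseteq\Omega$, finite over $P$, containing $D^h$ and the images of all these branches. Its dimension is $d+1\ge4$. Choose $\ell$ prime to the degree of $S$ over $D^h$. Put
$$X=\operatorname{Spec}S,\qquad Y=\operatorname{Spec}(C_{i+1}\otimes_{C_i,r}S).$$
Then $Y\to X$ satisfies the hypotheses of Lemma 5.2, and each $t$ defines a section of it. By flatness every irreducible component of $Y$ dominates $X$, and so comes from a branch. Thus the images of these sections cover $Y$.

**We first construct a class on $Y^\circ$.** Let $Y'\subseteq Y\times_{\operatorname{Spec}P_0}\operatorname{Spec}B$ be the reduced union of the images of the sections $(t,\sigma_t)$. The projection $Y'\to Y$ is finite and surjective.

A point of $Y'$ with values in a field has the form $(t(x),\sigma_t(x))$, where $x$ is its image in $X$. If $t(x)=t'(x)$, then any prime of $\Omega$ above $x$ lies in $E(t,t')\subseteq E(\sigma_t,\sigma_{t'})$. So $\sigma_t(x)=\sigma_{t'}(x)$. Hence $Y'\to Y$ is also radicial. It is a universal homeomorphism, and
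$$H^2(Y^\circ,\Lambda)\cong H^2(Y'^\circ,\Lambda).$$

The scheme $Y'^\circ$ maps to the complement of the vertex in $\operatorname{Spec}B$, and from there to $\mathbb P^1$. Let $\gamma\in H^2(Y^\circ,\Lambda)$ correspond to the pullback of the class of a point of $\mathbb P^1$.

Write $h_1,\dots,h_d$ for the standard basis of $H^2((\mathbb P^1)^d,\Lambda)$, and $U$ for the punctured spectrum of $D^h$. When $\sigma_t=\rho_j$, the class $t^*\gamma$ is the pullback of $h_j$ along $X^\circ\to U\to(\mathbb P^1)^d$. By Lemma 5.2, the class $h_1-h_2$ vanishes on the regular locus $V$ of $X^\circ$.

**We now show that this is impossible.** The scheme $U$ is regular. Remove from it the image of the singular locus of $X$, which has codimension at least two. Call the result $U_0$, and let $V_0\subseteq V$ be its preimage. The map $H^2(U,\Lambda)\to H^2(U_0,\Lambda)$ is injective by purity. The morphism $V_0\to U_0$ is finite and flat of degree prime to $\ell$, so the trace map shows that it too induces an injection on cohomology [SGA4, XVI and XVII]. Hence $h_1-h_2$ vanishes on $U$.

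Blow up the closed point of $\operatorname{Spec}D^h$. The result is regular. Its exceptional divisor is $(\mathbb P^1)^d$, with normal bundle $\mathcal O(-1,\dots,-1)$ and complement $U$. By proper base change and the Gysin sequence, the kernel of
$$H^2((\mathbb P^1)^d,\Lambda)\to H^2(U,\Lambda)$$
is spanned by $h_1+\dots+h_d$. Since $d\ge3$, it does not contain $h_1-h_2$. This is a contradiction. ∎

# Part II. Classifying toposes

## 6. Constructing the local rings

In this section we pass from finite towers to models of the theories $\mathbb T_n$.

**Theorem 6.1.** *Let $k$ be the algebraic closure of a prime field, and let $n\ge1$ and $e\ge2$.*

1. *There is a reduced local $k$-algebra which satisfies $\mathbb T_n$ and does not satisfy $\mathrm B(n+1,e)$.*
2. *There is a reduced local $k$-algebra which satisfies $\mathbb T_n$ and every geometric sequent holding in $\mathbf{Syn}$, and does not satisfy $\mathrm F(n+2)$.*

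*Proof.* For (1), take $P$ as in Section 4. We construct a sequence of $n$-steps
$$P=C_0\to C_1\to C_2\to\cdots.$$
A *task* consists of an index $i$, one of the sequents defining $\mathbb T_n$ with a finite disjunction, and a tuple in $C_i$ satisfying its premise. Each $C_i$ is countable, so each index contributes countably many tasks. We schedule the tasks so that each one is treated at some even stage $m\ge i$.

At an even stage $m$, we apply Lemma 3.4 to the image in $C_m$ of the scheduled tuple, and obtain $C_m\to C_{m+1}$. At an odd stage we put $C_{m+1}=(C_m)_{\mathrm{red}}$.

Let $R$ be the colimit. It is local and reduced. A tuple satisfying a premise in $R$ comes from a tuple satisfying it in some $C_i$. The corresponding task has been treated, so the conclusion holds in $R$. By Section 2.1, the sequents with finite disjunctions imply the others. Hence $R$ is a model of $\mathbb T_n$.

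A solution in $R$ of the generic Bézout system would come from a solution in some $C_m$. This is excluded by Theorem 4.2.

For (2), take $P$ as in Section 5, and add tasks for the sequents with finite disjunctions that hold in $\mathbf{Syn}$. By Lemma 2.2 these tasks can be treated by syntomic steps. The same argument applies, with Theorem 5.3 in place of Theorem 4.2. ∎

**Remark.** Both failing axioms have exactly $n+1$ unknowns, so the bounds are sharp. The word "reduced" cannot be improved to "a domain", because an algebraically closed local domain is fppf-local [dJ11].

## 7. The subtoposes between $\mathcal Z$, $\mathbf{Syn}$ and $\mathbf{Fppf}$

We conclude by translating Theorem 6.1 into statements about classifying toposes, planes and torsors.

### 7.1. Two infinite chains

Let $\mathcal F_n$ be the classifying topos of $\mathbb T_n$. It is a subtopos of $\mathcal Z$, contained in the classifying topos of algebraically closed local rings. Every sequent has finite width, so the intersection of the $\mathcal F_n$ is $\mathbf{Fppf}$. We have the following inclusions:
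$$\begin{array}{ccccccc}
\mathcal F_1&\supseteq&\mathcal F_2&\supseteq&\cdots&\supseteq&\mathbf{Fppf}\\
\cup&&\cup&&&&\|\\
\mathcal F_1\cap\mathbf{Syn}&\supseteq&\mathcal F_2\cap\mathbf{Syn}&\supseteq&\cdots&\supseteq&\mathbf{Fppf}
\end{array}$$

By an *axiomatization* of a subtopos of $\mathcal Z$ we mean a geometric theory of rings that it classifies, with the structure sheaf as generic model.

**Theorem 7.1.** *All the inclusions in this diagram are strict. No topos $\mathcal E$ with $\mathbf{Fppf}\subseteq\mathcal E\subseteq\mathbf{Syn}$ has an axiomatization of bounded width. Moreover, $\mathbf{Fppf}$ has no axiomatization consisting of the theory of $\mathbf{Syn}$ together with sequents of bounded width.*

*Proof.* The axiom $\mathrm B(n+1,2)$ holds in $\mathcal F_{n+1}$ and in $\mathbf{Syn}$. So the first ring of Theorem 6.1 is a point of $\mathcal F_n$ that belongs to neither. The axiom $\mathrm F(n+2)$ holds in $\mathcal F_{n+1}$. So the second ring is a point of $\mathcal F_n\cap\mathbf{Syn}$ that does not belong to $\mathcal F_{n+1}$. This proves strictness.

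Axioms for $\mathcal E$ hold in $\mathbf{Fppf}$. If they had width at most $n$, we would have $\mathcal F_n\subseteq\mathcal E\subseteq\mathbf{Syn}$, which is false. Likewise, an axiomatization as in the last assertion would give $\mathcal F_n\cap\mathbf{Syn}=\mathbf{Fppf}$ for some $n$. ∎

In terms of sites, fix $n$ and consider the topology generated by the Zariski covers and the finite flat covers $Y\to X$ that embed in $\mathbb A^n_X$. It does not contain the syntomic topology. Together with the syntomic topology it still does not generate the fppf topology.

### 7.2. Projective planes

Let $\mathbb P(R)$ be the projective plane over a local ring $R$, as in [Kry15, Chapter 2].

**Corollary 7.2.** *There is a reduced algebraically closed local ring $R$ with two conics whose intersection scheme is free of rank four over $R$, but which have no common point in $\mathbb P(R)$.*

*Proof.* Apply Theorem 6.1(1) with $n=1$ and $e=2$, and homogenize the unsolvable system to
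$$Y_i^2=Z(a_{i1}Y_1+a_{i2}Y_2+b_iZ),\qquad i=1,2.$$
At a common point some coordinate is invertible, and the equations then force $Z$ to be invertible. So a common point would solve the system. ∎

**Corollary 7.3.** *Let $\mathbb S$ be a geometric theory in the language of projective planes whose models in sets are the planes with fppf-local coordinate ring. Write the conclusions of its axioms as disjunctions of existentially quantified conjunctions of atomic formulas. Then the number of points and lines quantified in a disjunct is unbounded.*

*Proof.* Suppose that it is at most $m$, and rewrite the axioms in coordinates. After a disjunction over the three standard charts, each quantified point or line contributes two unknowns. Equality and incidence become equations. Apartness and non-incidence become disjunctions of invertibility conditions, and a conjunction of such conditions needs one further unknown, the inverse of the product.

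The resulting sequents have width at most $2m+1$ and hold in every fppf-local ring. These rings are the points of $\mathbf{Fppf}$ [Ble17, Corollary 21.11], and by Deligne's theorem there are enough points [SGA4, VI.9]. So the sequents belong to $\mathbb T_{2m+1}$.

Let $R$ be given by Theorem 6.1(1) with $n=2m+1$. Then $\mathbb P(R)$ is a model of $\mathbb S$. Its coordinate ring is $R$ by [Kry15, Chapter 5], and $R$ is not fppf-local. This is a contradiction. ∎

### 7.3. Torsors

The difference between $\mathcal F_n$ and $\mathbf{Fppf}$ is already visible in the flat cohomology of finite group schemes.

**Corollary 7.4.** *For every prime $p$ and every $n\ge1$ there are a perfect local $\mathbb F_p$-algebra $R$ satisfying $\mathbb T_n$ and a finite free commutative group scheme $G$ over $R$, of order $p^{n+1}$, such that $H^1_{\mathrm{fppf}}(R,G)\ne0$.*

*Proof.* Take $R$ from Theorem 6.1(1) in characteristic $p$, with $e=p$. It is reduced and has $p$-th roots, so it is perfect. The map $\mathbf y\mapsto\mathbf y^{(p)}-A\mathbf y$ is a finite free endomorphism of $\mathbb G_a^{n+1}$ of degree $p^{n+1}$. Let $G$ be its kernel. The fibre over $\mathbf b$ is a $G$-torsor with no $R$-point. ∎
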